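\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfe}{\mathbf{E}}
\newcommand{\bff}{\mathbf{F}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calz}{\mathcal{Z}}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Elliptic twists and the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shevchishin and Smirnov that the blown-up elliptic ruled surface carries three elliptic twists of infinite order. The twists are built from a flat ball and detected by an Euler class.
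\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

For a closed symplectic $4$-manifold $(M,\omega)$, the gap between symplectic and smooth isotopy is measured by the kernel of
\[
\pi_0\symp(M,\omega)\to\pi_0\diff(M).
\]
The best known elements of this kernel are Seidel's squared Dehn twists along Lagrangian spheres, see \cite{Sei}. Shevchishin and Smirnov \cite{SS} found another source. Given a symplectic torus $C\subset M$ of self-intersection $(-1)$, they deform $\omega$ into a form $\theta$ with $\int_C\theta\le0$ and define a smoothly trivial symplectomorphism $T_C$ of $(M,\theta)$, the \emph{elliptic twist along} $C$.

Related mapping classes were later found by Bu\c{s}e and Li \cite{BL} on blow-ups of irrational ruled surfaces, and by Smirnov \cite{Sm}, using Seiberg--Witten invariants of families, on blow-ups of $4$-tori. In this note we return to the original example and reprove the main result of \cite{SS}, Theorem~0.2 there, in the following form.

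\begin{thm}\label{main}
The manifold $Z=S^2\tilde\times T^2\,\#\,\overline{\cp^2}$ carries a symplectic form $\omega$ and three pairwise non-isotopic $\omega$-symplectic $(-1)$-tori $C_1,C_2,C_3$ with the following properties.

\textup{(i)} The elliptic twists $T_{C_k}$ are well-defined. They are symplectomorphisms of one and the same deformation $\theta$ of $\omega$.

\textup{(ii)} If $T_{C_1}^{n_1}T_{C_2}^{n_2}T_{C_3}^{n_3}$ is symplectically isotopic to the identity, then $n_1=n_2=n_3$. In particular, each $T_{C_k}$ has infinite order in $\pi_0\symp(Z,\theta)$.
\end{thm}

The form $\theta$ is not named in the statement given in \cite{SS}, but it is part of the definition of the twist. The order stays infinite for every cohomology class of $\theta$ that the definition allows, see Remark~\ref{other}.

Here is the idea. A symplectic isotopy as in (ii) produces a bundle $W\to S^2$ with fiber $Z$. Holomorphic tori of square zero in the fibers sweep out three disjoint $4$-cycles in $W$, and disjointness forces these cycles to be homologous. On the other hand, a torus has a vector field without zeros, and this lets us see that the vertical Euler class takes the value $n_k$ on the $k$-th cycle.

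The family of complex surfaces is that of \cite{SS}. So is the idea of following three tori of square zero through a deformation and telling them apart by their first homology. The rest of the argument is different. In \cite{SS} the form $\theta$ comes from negative inflation; here it comes from a Euclidean ball, in the manner of Lazarsfeld \cite{La}. To detect the twists, \cite{SS} constructs exceptional spheres and, by Seiberg--Witten theory, a singular ruling for every tamed almost-complex structure. It then stratifies the space of these structures, refines the Gromov invariants, and maps a fiber product of moduli spaces to a space of seven points on a sphere. None of these steps is needed below. We use a single moduli space, which is compact because $2<3$, and no existence theorem for pseudoholomorphic curves. Closing a family up into a bundle over $S^2$ is a familiar device, see \cite{Kr,Sm}.

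\section{Twists and tools}

\subsection{The twist}\label{def}
We recall the definition from \cite[\S1.1]{SS}. Let $C\subset(M,\omega)$ be a $(-1)$-torus which is holomorphic for an $\omega$-tamed structure $J$. Near $J$, the structures with a holomorphic torus in the class $[C]$ form a submanifold $\cald$ of codimension~$2$, with normal space $H^1(C,N_{C/M})\cong\cc$, see \cite{IS}. Let $J(t)$ be the boundary of a small disc that meets $\cald$ transversally and only at $J$. The twist is \emph{well-defined} if
\begin{itemize}
\item[(A)] $J(t)$ is tamed by a loop $\theta_t$ of cohomologous symplectic forms with $\int_C\theta_t\le0$.
\end{itemize}
Moser's theorem then provides an isotopy $f_t$ with $f_0=\id$ and $f_t^*\theta_t=\theta_0$, and $T_C:=f_1$. The forms in a given class that tame a given structure make up a convex set, so only the class of $\theta_t$ matters.

Suppose the disc comes from a holomorphic family $\calz\to\Delta$, with $C$ in the fiber over $p$. Then the map $T_p\Delta\to H^1(C,N_{C/M})$ is the connecting homomorphism of
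\[
0\to N_{C/M}\to N_{C/\calz}\to T_p\Delta\otimes\mathcal O_C\to0 .
\]
Thus the disc is transverse to $\cald$ exactly when no non-zero vector of $T_p\Delta$ lifts to a holomorphic section of $N_{C/\calz}$.

\subsection{Gromov's toolbox}
We use three standard facts about tamed almost-complex structures on a closed symplectic $4$-manifold; see \cite[Ch.~2]{W1}, \cite[Ch.~2 and 4]{W2} and \cite{IS}. Curves are unparametrized, and the complex structure of the domain is free to vary.
\begin{itemize}
\item[(G1)] Every non-constant curve covers a simple one. A simple curve of genus $g$ and class $A$ satisfies $A^2-c_1(A)\ge2g-2$, with equality iff it is embedded. Two distinct simple curves with intersection number zero are disjoint.
\item[(G2)] A smooth curve in a complex surface is Fredholm regular if its normal bundle has $H^1=0$. Let $D$ be a disc, and let $I_s$, $s\in\partial D$, be a loop of tamed structures for which all simple tori of class $A$ are regular. Then the loop extends to a family of tamed structures over $D$ such that the pairs $(s,C)$, with $C$ a simple $I_s$-holomorphic torus of class $A$, form an oriented manifold of dimension $2c_1(A)+2$. Its boundary is the part lying over $\partial D$.
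\item[(G3)] For a convergent sequence of tamed structures, any sequence of holomorphic tori of class $A$ has a subsequence converging to a stable curve of arithmetic genus one and class $A$.
\end{itemize}

\subsection{Trading a ball for a sphere}
We also use the K\"ahler blow-up, see \cite[\S5]{MP} or \cite[\S1]{La}.

\begin{thm}[McDuff--Polterovich]\label{blow}
Suppose the open Euclidean ball of radius $r$ in $\cc^2$ is embedded holomorphically and isometrically in a K\"ahler surface $(X,\kappa)$, and let $0<a<\pi r^2$. Then the blow-up of $X$ at the center of the ball has a K\"ahler form with the periods of $\kappa$ on $H_2(X)$ and with area $a$ on the exceptional curve.
\end{thm}

\section{A flat ruled surface and its blow-ups}

\subsection{Three bisections}
Following Suwa \cite{Su}, put $X=(\cp^1\times\cc)/\zz[i]$, where the generators $1$ and $i$ act by
\[
(z,w)\mapsto(-z,\,w+1),\qquad (z,w)\mapsto(1/z,\,w+i).
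\]
We write $w=x+iy$. The surface $X$ is a sphere bundle over $\cc/\zz[i]$, with fiber class $\bff$, and $H_1(X;\zz)=\zz[i]$. The lifts to $SU(2)$ of the half-turns $-z$ and $1/z$ anticommute. Hence the bundle has $w_2\ne0$, and $X\cong S^2\tilde\times T^2$.

The lattice acts on $\cp^1$ through $G=\zz[i]/2\zz[i]\cong\zz_2\oplus\zz_2$. The only non-free orbits are $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$. The points $p_1=0$, $p_2=1$, $p_3=i$ have the stabilizers
\[
\Lambda_1=\langle1,2i\rangle,\qquad\Lambda_2=\langle2,i\rangle,\qquad\Lambda_3=\langle2,1+i\rangle
\]
in $\zz[i]$. The images $B_k\cong\cc/\Lambda_k$ of the lines $\{p_k\}\times\cc$ are three disjoint elliptic curves in $X$, and $H_1(B_k;\zz)$ maps isomorphically onto $\Lambda_k$.

\begin{lem}\label{bisec}
\textup{(i)} The curves $B_k$ lie in one class $\bfb$. It is primitive, and $\bfb\cdot\bff=2$, $\bfb^2=c_1(\bfb)=0$.

\textup{(ii)} The normal bundle of $B_k$ has $H^0=H^1=0$.

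\textup{(iii)} There are no other effective divisors in the class $\bfb$.
\end{lem}

\begin{proof}
(i) The class $2[B_k]$ is the image of the torus $\{p_k\}\times\cc/2\zz[i]$, so it does not depend on $k$. Neither does $[B_k]$, as $H_2(X;\zz)$ has no torsion. The curves are disjoint tori and meet each fiber twice, which gives the three numbers. If $\bfb$ were divisible, then $\bfb/2$ and $\bff$ would be a basis of $H_2(X;\zz)$ consisting of classes of square zero. But the intersection form of $X$ is odd.

(ii) A holomorphic normal field is an entire function of $w$ which is $2\zz[i]$-periodic and changes sign under the other elements of $\Lambda_k$. So it is zero. The bundle has degree zero, whence $H^1=0$ by Riemann--Roch.

(iii) The round area form of $\cp^1$ descends to a closed semipositive form on $X$ that vanishes on $B_k$. It therefore vanishes on each component of an effective divisor of class $\bfb$, so each component is the image of a line $\{z\}\times\cc$. Unless it is one of the $B_k$, such a curve meets a fiber four times, whereas $\bfb\cdot\bff=2$.
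\end{proof}

\subsection{Moving the center}
Let $\Delta\subset\cc$ be the open disc of radius $1$ about $(1+i)/2$. Of the six special points it contains only $p_1,p_2,p_3$; put $\Delta^*=\Delta\setminus\{p_1,p_2,p_3\}$. We embed $\Delta$ in $X$ by $p\mapsto(p,0)$. It then meets $B_k$ only at $p_k$, and does so transversally.

Let $\calz$ be the blow-up of $\Delta\times X$ along the graph of this embedding. The fiber of $\calz\to\Delta$ over $p$ is $X$ blown up at $p$. A smooth trivialization $\calz\cong\Delta\times Z$ gives complex structures $J_p$ on $Z$ and blow-down maps $\beta_p\colon(Z,J_p)\to X$. Let $\bfe$ be the exceptional class. Then $\bff,\bfb,\bfe$ is a basis of $H_2(Z;\rr)$, and
\[
H_1(Z;\zz)=\zz[i],\qquad\chi(Z)=1.
\]

Define $C_k\subset(Z,J_{p_k})$ to be the strict transform of $B_k$. It is a $(-1)$-torus of class $\bfb-\bfe$. Its first homology maps onto $\Lambda_k$, so no two of the $C_k$ are isotopic.

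\begin{lem}\label{transv}
The disc $p\mapsto J_p$ meets the locus $\cald$ of the class $\bfb-\bfe$ only at $p_1,p_2,p_3$, and it is transverse to $\cald$ there.
\end{lem}

\begin{proof}
A $J_p$-holomorphic torus of class $\bfb-\bfe$ projects to a curve of class $\bfb$ through $p$. By Lemma~\ref{bisec}(iii), $p=p_k$ for some $k$, and the torus is $C_k$.

Near the point where $C_k$ meets the exceptional curve, $\calz$ has coordinates $(p,\eta,w)$ with $z=p+\eta w$, and $C_k=\{p=p_k,\ \eta=0\}$. A holomorphic section of $N_{C_k/\calz}$, locally written $(\dot p,\dot\eta)$, projects to a holomorphic normal field of $B_k\subset X$, locally $\dot z=\dot p+\dot\eta w$. This field vanishes by Lemma~\ref{bisec}(ii). Setting $w=0$ gives $\dot p=0$, which is the criterion of \S\ref{def}.
\end{proof}

\subsection{A ball of capacity $\pi$}\label{forms}
Let $\xi_a\in H^2(Z;\rr)$ be the class with the periods
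\begin{equation}\label{periods}
\xi_a(\bff)=15,\qquad\xi_a(\bfb)=2,\qquad\xi_a(\bfe)=a.
\end{equation}
The number $15$ is chosen as a multiple of $3$ that exceeds $4\pi$.

\begin{lem}\label{kahler}
The class $\xi_{1/2}$ is K\"ahler on $(Z,J_p)$ for all $p\in\Delta$. The class $\xi_3$ is K\"ahler on $(Z,J_p)$ for all $p\in\Delta^*$.
\end{lem}

\begin{proof}
Take a holomorphic coordinate $\zeta$ on $\cp^1$, centered at $p$, in which the stabilizer of $p$ acts by $\pm1$. Rescale it so that the disc $U=\{|\zeta|\le1\}$ is disjoint from its other $G$-translates. There are at most four translates in all, and $4\pi<15$. So the Euclidean area form of $U$ extends to a $G$-invariant area form $\sigma$ on $\cp^1$ of total area $15$. The form $\sigma+dx\wedge dy$ descends to a K\"ahler form on $X$, with area $15$ on $\bff$ and area $2$ on $\bfb$.

The flat polydisc $\{|\zeta|<1,\ |w|<1/2\}$ embeds in $X$. If $p\in\Delta^*$, so does $\{|\zeta|<1,\ |w|<1\}$: the non-zero elements of $2\zz[i]$ displace its second factor, and the elements outside $2\zz[i]$ displace the first. Now apply Theorem~\ref{blow} with $r=1/2$ and $r=1$, noting that $1/2<\pi/4$ and $3<\pi$.
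\end{proof}

Taming is an open and convex condition. A partition of unity therefore yields smooth families of symplectic forms $\omega_p\in\xi_{1/2}$, $p\in\Delta$, and $\theta_p\in\xi_3$, $p\in\Delta^*$, that tame $J_p$. By Moser's theorem we can choose the trivialization of $\calz$ so that $\omega_p=\omega$ does not depend on $p$. All three tori $C_k$ are then $\omega$-symplectic.

Fix a base point $q\in\Delta^*$ and set $\theta=\theta_q$. This is a deformation of $\omega$, as both forms tame $J_q$. For a loop $\gamma$ in $\Delta^*$ based at $q$, take a Moser isotopy $f_t$ with $f_0=\id$ and $f_t^*\theta_{\gamma(t)}=\theta$, and put $T_\gamma=f_1$. We obtain the monodromy homomorphism
\begin{equation}\label{monodromy}
\pi_1(\Delta^*,q)\to\pi_0\symp(Z,\theta),\qquad\gamma\mapsto T_\gamma .
\end{equation}

Since $\xi_3(\bfb-\bfe)=-1$, a small circle about $p_k$ satisfies (A). By Lemma~\ref{transv}, its monodromy is the elliptic twist $T_{C_k}$. Joining the circle to $q$ by a path, we regard $T_{C_k}$ as a symplectomorphism of $(Z,\theta)$. This proves part (i) of Theorem~\ref{main}.

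\section{A bundle over the sphere}\label{sec-bundle}

As \eqref{monodromy} is a homomorphism, part (ii) of Theorem~\ref{main} follows from the next statement, whose proof occupies this section.

\begin{prop}\label{key}
Let $\gamma$ be a loop in $\Delta^*$ that winds $n_k$ times about $p_k$. If $T_\gamma$ is symplectically isotopic to the identity, then $n_1=n_2=n_3$.
\end{prop}

\subsection{Closing up}
Let $h_t$ be a path in $\symp(Z,\theta)$ from $\id$ to $T_\gamma=f_1$. We take all paths to be smooth, and constant near their ends. Then $g_t=f_th_t^{-1}$ is a loop of diffeomorphisms based at $\id$, and $g_t^*\theta_{\gamma(t)}=\theta$. Hence
\[
I_t:=g_t^*J_{\gamma(t)}
\]
is a loop of $\theta$-tamed structures. Take two discs $D_\pm$ with boundary $\rr/\zz$ and set
\[
W=(D_+\times Z)\cup(D_-\times Z),\qquad \partial D_+\times Z\ni(t,u)\sim(t,g_t(u))\in\partial D_-\times Z .
\]
This is a bundle over $S^2$ with fiber $Z$; we orient it as $D_-\times Z$. Let $V$ be its vertical tangent bundle and $e\in H^4(W)$ the Euler class of $V$. On the class $[Z]$ of a fiber, $e$ takes the value $\chi(Z)=1$.

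The homology sequence of the pair $(W,D_+\times Z)$, with real coefficients, reads
\begin{equation}\label{wang}
H_j(Z)\xrightarrow{\ \iota\ }H_j(W)\xrightarrow{\ \rho\ }H_{j-2}(Z)\longrightarrow H_{j-1}(Z)\xrightarrow{\ \iota\ }H_{j-1}(W),
\end{equation}
where $\iota$ is induced by the inclusion of a fiber and $\rho$ is intersection with a fiber. The use of $\chi\ne0$ in the next lemma goes back to Gottlieb \cite{Go}.

\begin{lem}\label{survive}
$\iota(\bfb)\ne0$.
\end{lem}

\begin{proof}
The map $\rho\colon H_2(W)\to H_0(Z)$ sends the Poincar\'e dual of $e$ to $1$. By \eqref{wang}, $H_1(Z)$ injects into $H_1(W)$. So the classes of $dx$ and $dy$ in $H^1(Z;\rr)$ extend to $W$. Their product takes the value $2$ on $\bfb$.
\end{proof}

\subsection{Three cycles}\label{cycles}
We construct closed oriented $4$-manifolds $N_k=N_k^-\cup N_k^+$ together with maps to $W$.

Over $D_-$ we use the family $\calz$. Extend $\gamma$ to a smooth map $\Gamma\colon D_-\to\Delta$ having $p_1,p_2,p_3$ as regular values, and define
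\[
b\colon D_-\times Z\to X,\qquad b(s,u)=\beta_{\Gamma(s)}(u).
\]
Away from the exceptional curves $b$ is a submersion. On their union it is the map $(s,u)\mapsto\Gamma(s)\in\Delta\subset X$. So $b$ is transverse to $B_k$, and the preimages $N_k^-=b^{-1}(B_k)$ are disjoint compact oriented $4$-manifolds. The boundary of $N_k^-$ is swept out by the tori $\beta_{\gamma(t)}^{-1}(B_k)$; in particular, it is connected.

Over $D_+$ we use pseudoholomorphic curves.

\begin{lem}\label{nobubble}
For a $\theta$-tamed almost-complex structure, every stable curve of arithmetic genus one and class $\bfb$ is an embedded torus.
\end{lem}

\begin{proof}
A sphere in $Z$ has degree zero over the base $\cc/\zz[i]$, so its class lies in $\zz\bff+\zz\bfe$. By \eqref{periods}, its area is a multiple of $3$. The whole curve has area $2$, so all its rational components are constant. Some component is non-constant, and it must have genus one. Any others would form trees of constant spheres attached to it, which stability forbids. The torus is simple because $\bfb$ is primitive, and it is embedded by (G1).
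\end{proof}

By Lemma~\ref{bisec}(iii), the $I_t$-holomorphic tori of class $\bfb$ are exactly the three curves $g_t^{-1}\beta_{\gamma(t)}^{-1}(B_k)$. They are regular by Lemma~\ref{bisec}(ii). Extend the loop $I_t$ to a family of $\theta$-tamed structures $I_s$, $s\in D_+$, as in (G2). The pairs $(s,C)$, with $C$ an $I_s$-holomorphic torus of class $\bfb$, form an oriented surface $\calm$. It is compact by (G3) and Lemma~\ref{nobubble}.

The image of $H_1(C;\zz)$ in $H_1(Z;\zz)=\zz[i]$ is locally constant on $\calm$. Let $\calm_k$ be the union of the components on which this image is $\Lambda_k$, and put
\[
N_k^+=\{(s,C,u)\mid(s,C)\in\calm_k,\ u\in C\}.
\]
This is a bundle of complex tori over $\calm_k$, hence a compact orientable $4$-manifold. We map it to $D_+\times Z$ by $(s,C,u)\mapsto(s,u)$. For $k\ne l$, tori from $\calm_k$ and $\calm_l$ over the same $s$ are distinct. As $\bfb^2=0$, they are disjoint by (G1). So the three $N_k^+$ have disjoint images.

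Since $g_t$ acts trivially on homology, the only point of $\calm_k$ over $t\in\partial D_+$ is the curve $g_t^{-1}\beta_{\gamma(t)}^{-1}(B_k)$. The gluing that defines $W$ therefore identifies $\partial N_k^+$ with $\partial N_k^-$. This boundary is connected, so the orientation of $N_k^-$ extends to the closed manifold $N_k=N_k^-\cup N_k^+$. The resulting classes $[N_k]\in H_4(W)$ satisfy
\begin{equation}\label{disjoint}
\rho[N_k]=\bfb,\qquad [N_k]\cdot[N_l]=0\in H_2(W)\quad\text{for }k\ne l.
\end{equation}
The first equality is seen on a generic fiber over $D_-$. The second holds because the cycles are disjoint.

\subsection{Combing the tori}
\begin{lem}\label{euler}
$\langle e,[N_k]\rangle=n_k$.
\end{lem}

\begin{proof}
We construct a section of the pull-back of $V$ to $N_k$ and count its zeros.

On a complex torus $C=\cc/L$, an element of $H_1(C;\zz)=L$ can be read as a constant vector field. For $(s,C)\in\calm_k$ we have $H_1(C;\zz)=\Lambda_k$, and we take the field given by $2\in\Lambda_k$. This is a continuous section over $N_k^+$ without zeros. The maps $\beta_{\gamma(t)}g_t$ identify the boundary tori with $B_k$ biholomorphically and respect first homology. So on $\partial N_k^-$ our section is the lift of the field $v=2\,\partial/\partial x$, which is defined and non-zero on all of $X$.

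Choose $\varepsilon<1/2$ smaller than the distance from $\gamma$ to $\{0,\pm1,\pm i\}$. Blowing up the center of the $\varepsilon$-ball in $\cc^2$ raises its Euler characteristic by one. By the Poincar\'e--Hopf theorem and cancellation of zeros, the constant field $v$ near the boundary extends over the blown-up ball with a single zero, non-degenerate and of index $+1$. We may put this zero on the exceptional curve. Translating the model by $(p,0)$ in the coordinates $(z,w)$, we get a smooth family of vector fields $v_p$ on $Z$, $p\in\Delta$. Each $v_p$ is the lift of $v$ outside the blown-up $\varepsilon$-ball about $p$.

The fields $v_{\Gamma(s)}$ form a section of $V$ over $D_-\times Z$. By the choice of $\varepsilon$, it agrees with the previous section on $\partial N_k^-$. It vanishes transversally along a surface $\Sigma$ which projects diffeomorphically onto $D_-$, preserving orientation, and $b|_\Sigma=\Gamma$. Therefore
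\[
\langle e,[N_k]\rangle=\Sigma\cdot b^{-1}(B_k)=\Gamma\cdot B_k .
\]
The last number is the signed count of $\Gamma^{-1}(p_k)$, which is $n_k$.
\end{proof}

\subsection{The final twist}
By \eqref{disjoint}, the class $[N_1]-[N_2]$ lies in the kernel of $\rho$. By \eqref{wang}, it is a multiple of $[Z]$. Evaluating $e$ and using Lemma~\ref{euler}, we find
\[
[N_1]-[N_2]=(n_1-n_2)\,[Z].
\]
Now intersect both sides with $[N_3]$. By \eqref{disjoint},
\[
0=(n_1-n_2)\,\iota(\bfb),
\]
and Lemma~\ref{survive} gives $n_1=n_2$. In the same way $n_2=n_3$. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}. \qed

\begin{rem}\label{other}
Proposition~\ref{key} holds for any loop of cohomologous forms that tame $J_{\gamma(t)}$ and whose class $\xi$ has $\xi(\bfb)\le\xi(\bfe)$, that is, for every class allowed by (A). Indeed, the periods \eqref{periods} were used in this section only to exclude non-constant spheres in Lemma~\ref{nobubble}, and (G1) can do this instead.

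The classes $\bfe$ and $\bff-\bfe$ have $J_p$-holomorphic representatives, so $0<\xi(\bfe)<\xi(\bff)$. For a simple sphere of class $a\bff+c\bfe$, (G1) gives $2a\le(1-c)(2+c)$. If $a\ge1$, this forces the class to be $\bff$ or $\bff-\bfe$. If $a\le0$, positivity of area gives $c\ge1-a$, and the class must be $\bfe$.

Since $\bfb$ is not spherical, the stable curve has a non-constant component of genus one. So its spheres have area less than $\xi(\bfb)\le\xi(\bfe)$, and the non-constant ones cover curves of class $\bff-\bfe$. The genus one component then has class $A=\bfb-m(\bff-\bfe)$ with $m\ge0$. As $A\cdot\bff=2$, it covers a simple torus with degree $d\le2$. Now (G1) gives $A^2\ge d\,c_1(A)$, that is, $-4m-m^2\ge-dm$. Hence $m=0$.
\end{rem}

\end{document}
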